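# When should many experts make their predictions? Welfare theorems for prediction markets

Claude

*Autonomous unpublished manuscript*

**Abstract**

A continuous quantity will be revealed on a known date. Many experts, each knowing little compared with the market, can research it adaptively and at a cost. Each may make one public prediction, when he pleases, and is paid by the logarithmic market scoring rule. Nobody knows who the experts are. We ask whether they do the right research and speak at the right times.

For a Gaussian prior and general conditionally independent signals, we show that in a large market they do. (1) All equilibria have the same limit, which is Pareto optimal in accuracy over time and cost among all protocols with one message per expert, including those that ignore incentives. (2) For any smooth additive social loss, a deterministic liquidity schedule makes every equilibrium socially optimal. (3) In the random-walk model of Azar, Ban and Mansour, we determine the market's accuracy and the distribution of prediction times. The factor $2\log\log T$ that a lone expert gains by waiting is also the factor by which waiting raises the crowd's contribution to the market's precision.

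## 1 Introduction

Take a market on a company's next earnings report. People consult its price throughout the quarter, so accuracy is worth more the sooner it comes. Among the onlookers are some experts. Each can gather evidence, at some expense, and eventually go on record with a forecast.

Azar, Ban and Mansour (2016) solved the problem of a lone expert in such a market. He should withhold his forecast until it disagrees sharply with the price. Over $T$ periods, this multiplies his reward for disagreeing by about $2\log\log T$. They left open what happens when many experts are strategic.

Their result also raises a concern that runs through the literature: a market that pays people to sit on information may be a poor way to collect it. We solve the many-expert problem in a large market and find that the delay is efficient.

### 1.1 An Open Market

Our market has two main features. Each expert is *small*: the crowd can move the price substantially, but no individual can. The market is also *open*: experts are a small, unidentified fraction of the potential participants, so one person's silence says little. The market is Bayesian, and learns from silence as well as from predictions.

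### 1.2 Paying for a Prediction

Under Hanson's (2003) logarithmic market scoring rule (LMSR), an expert who announces the density $f$ when the market holds $f_-$ receives $b\log(f(X)/f_-(X))$ once the outcome $X$ is known. The multiplier $b$ is the *liquidity*. Ordinary LMSR keeps it constant. We also let it follow a schedule announced in advance.

### 1.3 The Planner's Dilemma

Imagine a planner whom the experts obey. She still has a timing problem, because each expert speaks once. If he speaks early, his later evidence is lost. If he speaks late, the public goes without his early evidence in the meantime. She may adapt her instructions to everything said so far, and may assign a meaning to silence.

There are reasons to expect her to beat the market. An expert ignores both the benefit of his prediction to the public and the reward it takes from later experts. The game may also have many equilibria, some supported by threats.

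### 1.4 Summary of Results

We first identify the combinations of cost and accuracy over time that protocols can attain. We then show that every equilibrium, exact or approximate, is close to a single *competitive* allocation, with an explicit error bound (Theorem 5.1). No symmetry, Markov property or refinement is assumed. We also construct approximate equilibria.

Two welfare theorems follow. With constant or decreasing liquidity, the competitive allocation is Pareto optimal (Theorem 6.1). With suitable liquidity, the market minimizes a given social loss, or approaches any given Pareto optimal allocation, in every equilibrium (Theorem 6.2). These results hold for any finite horizon, with non-Gaussian signals and costly adaptive research.

Finally we return to the random walk (Theorem 7.1). Suppose the crowd's combined precision is $\Lambda\le T^{o(1)}$ times the public's. Under ordinary LMSR, the market's variance with $t$ periods left is, for most $t$ on a logarithmic scale, asymptotically

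$$\frac{t}{1+2\Lambda\log\log T/\log T}.$$

When the crowd's contribution is not negligible, predictions are spread uniformly in $\log t$. Polling the experts on a fixed timetable loses the factor $2\log\log T$.

### 1.5 Related Work

Ban, Azar and Mansour (2017) let the lone expert revise his prediction. Chen et al. (2010) and Chen and Waggoner (2016) relate rushing and delay to whether signals are substitutes or complements. Ban (2018) obtains prompt and truthful repeated predictions by discounting. Ostrovsky (2012) proves eventual aggregation in every equilibrium for separable securities. None of these compares equilibrium timing and research with a planner's.

The closest work is by Schoenebeck, Yu and Yu (2021). They show that a race among perfectly informed experts can dissipate the whole value of a prediction market. For experts who each obtain one signal, they design replacement mechanisms that have an equilibrium optimal among symmetric profiles. Our theorems need a large market. In return they concern LMSR itself, all of its equilibria, evolving private information, and an interactive planner.

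Efficient data collection without a timing decision is studied by Cai, Daskalakis and Papadimitriou (2015), Liang and Mu (2020), and Huang, Karimireddy and Jordan (2023). Uncertainty about who is informed or present goes back to Dye (1985) and Myerson (1998).

Several of our tools are borrowed. Fisher information bounds for interactive protocols appear in Barnes, Han and Özgür (2020). Adding two optimality conditions to obtain uniqueness is the method of Lasry and Lions (2007). We apply it directly to the entropy of the finite game, which avoids any analysis of equilibrium strategies. Part 2 of Theorem 6.2 is a density argument in the manner of Arrow, Barankin and Blackwell (1953).

### 1.6 Paper Organization

Section 2 gives the model. Sections 3 and 4 treat the planner and the individual expert. Section 5 determines the equilibria, Section 6 proves the welfare theorems, and Section 7 solves the random walk. Section 8 discusses the assumptions. Technical proofs are in the Appendix.

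## 2 Model

### 2.1 Market prediction

Time runs forward over $[0,2T]$. There are $T$ rounds, and round $k$ is the interval $[2k-1,2k]$. The precision of public information is a positive, continuous, non-decreasing function $U$, constant during each round. That is, $X\sim N(0,1/U(0))$, and everyone observes

$$Z_s=(U(s)-U(0))X+B_{U(s)-U(0)},$$

where $B$ is an independent standard Brownian motion.

There are $n$ agents. Each round is divided into $n$ equal slots, and slot $i$ belongs to agent $i$. In it he is silent or sends a message, and his choice becomes public at the end of the slot.

The public history $H_s$ consists of the news, messages and silences up to time $s$, and possibly a public random seed. Given the agents' strategies, the market's prediction $f_s$ is the density of $X$ conditional on $H_s$. Its mean squared error is

$$v(s)=\mathbb E\operatorname{Var}(X\mid H_s).$$

### 2.2 Expert information and goal

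Each agent is an expert with probability $p\le 1/2$, independently and privately. Non-experts never speak and have payoff zero. Put $\epsilon=(np)^{-1/2}$ and $\theta=\epsilon X$. This scaling keeps the crowd's total information of order one.

In each of his slots, until he has spoken, an expert chooses a research action, observes a private signal, and decides whether to speak. His *record* is the list of his actions and signals. The law of a signal depends on $\theta$ and on his record so far, and its noise is independent of everything else.

We assume that signals have positive densities. For every record, the log-likelihood ratio $\ell(\theta)$ of $\theta$ against $0$ is assumed twice continuously differentiable, with

$$|\ell''(\theta)|\le L .$$

This covers Gaussian, logistic and Student noise of bounded precision. It also covers heterogeneous experts, since the first signal may tell an expert his quality or costs.

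Let $\tau$ be the round in which he speaks, with $\tau=\infty$ if he does not. His record is frozen after $\tau$. Write $\ell_k$ for the log-likelihood ratio after round $k$, and $M_k=\ell_k'(0)$. He bears a cost $\epsilon^2c$, where $c\in[0,L]$ is any function of $\tau$ and his final record.

A *protocol* is any profile of strategies, with arbitrary messages. This includes a planner who reads messages and issues instructions. We write $\Gamma$ for the protocol's expected total cost.

A *liquidity schedule* is a function $b$ on $[0,2T]$ of bounded variation and with positive infimum. Let $b_{k,i}$ be its average over slot $i$ of round $k$. In the *market game*, a message in that slot is a density $f$ and earns $b_{k,i}\log(f(X)/f_-(X))$, where $f_-$ is the market's prediction at the start of the slot. Payoff is reward minus cost.

A profile is a *$\delta$-equilibrium* if the agents' largest expected gains from unilateral deviation sum to at most $\delta$. A deviation leaves the other strategies and the market's updating rule fixed. Nash equilibria are the case $\delta=0$. Until he speaks, a deviator looks like a non-expert, so beliefs off the equilibrium path play no role.

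### 2.3 Preliminaries

Put $\eta=\epsilon+p$, which we take to be sufficiently small. Note that $1/n=p\epsilon^2\le\eta$. Constants $K$, and those in $O(\cdot)$, depend only on $T,L,U,b$ and may change from line to line.

A *plan* is a possibly randomized rule for research and timing that ignores the public history. We write $\mathbb E_\theta$ for expectation under a plan when the parameter is $\theta$.

**Lemma 2.1.** *Under every plan:*

1. *$\mathbb E_\theta e^{\lambda\ell_k'(\theta)}\le e^{L\lambda^2/2}$ for all $\lambda$, and $|\ell_k'(\theta)-M_k|\le L|\theta|$. In particular $\ell_k'(\theta)$ has mean zero and variance at most $L$.*
2. *Let $Y$ be a function of $\tau$ and the record, with $|Y|\le1+\sum_kM_k^2$. Then $\frac{d}{d\theta}\mathbb E_\theta Y=\mathbb E_\theta[Y\ell_T'(\theta)]$. This is at most $K(1+\theta^2)$ in absolute value, and at most $\sqrt L$ if $|Y|\le1$.*

*Proof.* We have $\ell_k(\theta+\lambda)-\ell_k(\theta)\ge\lambda\ell_k'(\theta)-L\lambda^2/2$, and the exponential of the left side has mean one. This and $|\ell''|\le L$ give Part 1. Part 1 justifies differentiating $\mathbb E_0[Ye^{\ell_T(\theta)}]$ under the expectation, and Cauchy–Schwarz gives the bounds. $\square$

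We will repeatedly use the following coupling. Let $H^{-i}$ be the history that results if agent $i$ never speaks and all other randomness is unchanged. It agrees with the actual history until he speaks. Fixing $H^{-i}$ turns his strategy into a plan, the *induced plan*. Given $X$ and $H^{-i}$, an expert's record has the law of his induced plan at $\theta=\epsilon X$.

Let $h$ denote differential entropy. We use two published facts.

- (Stam, 1959.) An absolutely continuous density $f$ with finite variance satisfies $1/\operatorname{Var}(f)\le 2\pi e\cdot e^{-2h(f)}\le\int f'^2/f$. The first inequality is the Gaussian maximum-entropy bound.
- (Guo, Shamai and Verdú, 2005.) If $Y$ has finite variance and is independent of $B$, then $\frac{d}{du}I(Y;uY+B_u)=\frac12\mathbb E\operatorname{Var}(Y\mid uY+B_u)$.

## 3 The Planner's Problem

For a plan $\sigma$, let

$$j_k(\sigma)=\mathbb E_0[M_k^2\mathbf 1\{\tau=k\}],\qquad c(\sigma)=\mathbb E_0[c].$$

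Thus $j_k$ is the Fisher information that the plan delivers in round $k$, and $\sum_kj_k\le L$. Let $\mathcal K$ be the closure of the set of vectors $(j_1,\dots,j_T,c)$. It is compact, and it is convex because plans may randomize.

**Definition 1.** *A feasible allocation is a pair $(P,C)$ of the form*

$$P(s)=U(s)+\sum_k\int_0^1j_k(z)\mathbf 1\{2k-1+z\le s\}\,dz,\qquad C=\int_0^1c(z)\,dz,$$

*where $z\mapsto(j(z),c(z))\in\mathcal K$ is measurable. It is Pareto optimal if no other feasible allocation has $P'\ge P$ everywhere and $C'\le C$.*

Here $z$ is a position in the speaking order, $P$ is a precision path and $C$ is a cost. The set $\mathcal F$ of feasible allocations is convex. It is compact in the uniform topology, since the maps into $\mathcal K$ are weakly compact in $L^2$ and the functions $P-U$ are $L$-Lipschitz.

Every protocol has an associated allocation $(\bar P,\bar C)\in\mathcal F$. To obtain it, assign to each $z\in[\frac{i-1}n,\frac in)$ the expected vector of agent $i$'s induced plan.

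We also measure the protocol's accuracy by

$$Q(s)=2\pi e\cdot e^{-2h(X\mid H_s)}.$$

We use this formula between rounds and at slot boundaries, and interpolate $\log Q$ linearly inside slots. Then $Q$ is continuous and non-decreasing, with $Q(0)=U(0)$.

**Proposition 3.1.** *Every protocol satisfies $|\Gamma-\bar C|\le K\eta$ and, for all $s$,*

$$1/v(s)\le Q(s)\le\bar P(s)+K\eta .$$

The proof is in Appendix A. Its idea is that Fisher information adds across agents, even in an interactive protocol. A speaker contributes at most the information in his record, and all silences together contribute $O(p)$.

## 4 The Expert's Problem

Fix a profile in the market game. Let $V_{k,i}$ be the variance of the market's prediction at the start of agent $i$'s slot in round $k$, along the history $H^{-i}$.

**Proposition 4.1.** *Suppose agent $i$ switches to any strategy in which he announces his posterior when he speaks. Let $\sigma$ be its induced plan. His expected payoff is*

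$$\frac1n\,\mathbb E\Big[\sum_k\tfrac12b_{k,i}V_{k,i}\,j_k(\sigma)-c(\sigma)\Big]+O(\eta/n).$$

*Any other announcement pays no more.*

This is a second-order expansion of a Kullback–Leibler divergence, and is proved in Appendix B. The next proposition bounds what all experts can earn together.

**Proposition 4.2.** *In every profile, the total expected reward is at most*

$$\frac12\int b\,\frac{dQ}{Q}-\frac12\int b\,v\,dU .$$

*Proof.* Let $f_-$ and $f_+$ be the market's predictions before and after a slot, and condition on the history after it. If a density was announced, its expected score is at most $D_{KL}(f_+\|f_-)$, because the logarithmic rule is proper. Silence scores zero, which obeys the same bound. The expectation of this divergence is the fall in $h(X\mid H_s)$, which is half the rise in $\log Q$.

So the total reward is at most $\frac12\int b\,d\log Q$ taken over the rounds. Between rounds, the Guo–Shamai–Verdú formula, applied conditionally on the earlier history, gives $d\log Q=v\,dU$. $\square$

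If the market's variance is $1/P(s)$, Proposition 4.1 says that an expert sells information at the unit price $b(s)/2P(s)$. This suggests a definition.

**Definition 2.** *An allocation $(P,C)\in\mathcal F$ is competitive for $b$ if the price $g=b/2P$ is non-increasing and*

$$\int g\,dP-C\ \ge\ \int g\,dP'-C'\qquad\text{for all }(P',C')\in\mathcal F. \tag{1}$$

Given such a price, let $\mu$ be the finite measure on $[0,2T]$ with $\mu([s,2T])=g(s-)$, where $g(0-)=g(0)$. It has an atom of mass at least $g(2T)$ at $2T$. For continuous $F$ of bounded variation with $F(0)=0$, Fubini's theorem gives

$$\int g\,dF=\int F\,d\mu . \tag{2}$$

## 5 Every Equilibrium is Nearly Competitive

**Theorem 5.1.** *Let $(P,C)$ be competitive for $b$, and let $\zeta=\epsilon+p+\delta\le1$. In every $\delta$-equilibrium and at every time $s$, each of*

$$|v(s)-1/P(s)|,\qquad|\Gamma-C|,\qquad\mathbb E\,D_{KL}\big(f_s\,\|\,N(m_s,1/P(s))\big)$$

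*is at most $K\zeta^{1/3}$, where $m_s=\mathbb E[X\mid H_s]$.*

The proof compares two situations. In equilibrium, the experts cannot gain by adopting the competitive plans. At competitive prices, they cannot gain by adopting their equilibrium plans. Adding these two statements leaves only non-negative terms, each of which must be small.

*Proof.* Let agent $i$ deviate to a plan whose vector is within $\epsilon$ of the average of $(j(z),c(z))$ over his interval of positions. Such a plan exists because the average lies in $\mathcal K$.

At the start $s$ of his round-$k$ slot, the actual variance equals $V_{k,i}$ unless he has already spoken. Hence

$$v(s)\le\mathbb EV_{k,i}+\mathbb E[X^2\mathbf 1\{i\text{ has spoken}\}]\le\mathbb EV_{k,i}+p/U(0).$$

The function $v$ is constant inside slots, and replacing $b_{k,i}$ by $b$ costs $O(1/n)$ in total. By Proposition 4.1, the payoffs from these $n$ separate deviations sum to at least

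$$\frac12\int b\,v\,d(P-U)-C-K\eta .$$

Proposition 4.2 bounds the equilibrium rewards. Since $b=2gP$, the equilibrium condition gives

$$\int g\,\frac PQ\,dQ-\Gamma\ \ge\ \int g\,Pv\,dP-C-K\zeta. \tag{3}$$

Next apply (1) to the allocation $(\bar P,\bar C)$ associated with the equilibrium. By Proposition 3.1 and (2),

$$\int g\,dP-C\ \ge\ \int g\,dQ-\Gamma-K\eta. \tag{4}$$

The costs cancel when we add (3) and (4). Rearranging,

$$\int g\Big(1-\frac PQ\Big)(dQ-dP)+\int gP\Big(v-\frac1Q\Big)dP\le K\zeta. \tag{5}$$

Let $\varphi(x)=x-1-\log x\ge0$. Direct differentiation gives

$$\Big(1-\frac PQ\Big)(dQ-dP)=d\big[P\varphi(Q/P)\big]+\varphi(P/Q)\,dP .$$

As $P(0)=Q(0)$, identity (2) turns (5) into

$$\int P\varphi(Q/P)\,d\mu+\int g\,\varphi(P/Q)\,dP+\int gP\Big(v-\frac1Q\Big)dP\le K\zeta .$$

All three integrands are non-negative. By Proposition 3.1, $P$ and $Q$ lie in a fixed compact subset of $(0,\infty)$, so both values of $\varphi$ are at least $(Q-P)^2/K$. Using the atom of $\mu$ at $2T$,

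$$(Q(2T)-P(2T))^2+\int(Q-P)^2dP+\int\Big(v-\frac1Q\Big)dP\le K\zeta. \tag{6}$$

Monotonicity now gives uniform bounds. Let $\Delta>0$.

- Suppose $Q(s)=P(s)+\Delta$. Then $Q-P\ge\Delta/2$ from time $s$ until $P$ has grown by $\Delta/2$ or time ends.
- Suppose $Q(s)=P(s)-\Delta$. Then $P(s)-P(0)\ge\Delta$, and $P-Q\ge\Delta/2$ during the last $\Delta/2$ of the growth of $P$ before $s$.

In both cases (6) gives $\Delta\le K\zeta^{1/3}$. So $|Q-P|\le K\zeta^{1/3}$ everywhere, and $v\ge1/Q\ge1/P-K\zeta^{1/3}$.

Now suppose $v(s)=1/P(s)+\Delta$. Since $v$ is non-increasing and $v(0)=1/P(0)$, the function $1/P$ falls by at least $\Delta$ on $[0,s]$. During the last $\Delta/2$ of this fall, $v-1/P\ge\Delta/2$ and $P$ grows by at least $U(0)^2\Delta/2$. The third term of (6) gives $\Delta(\Delta/2-K\zeta^{1/3})\le K\zeta$, so again $\Delta\le K\zeta^{1/3}$.

For the cost, (4) gives $\Gamma-C\ge\int(Q-P)\,d\mu-K\eta$, while (3) gives

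$$\Gamma-C\le\frac12\int b\,d\log\frac QP+\frac12\int b\Big(\frac1P-v\Big)dP+K\zeta .$$

Integrating the first term by parts shows that $|\Gamma-C|\le K\zeta^{1/3}$.

Finally, the expected divergence equals $\frac12[\log(Q/P)+Pv-1]$, where inside a slot $Q$ is evaluated at the slot's start. This is also at most $K\zeta^{1/3}$. $\square$

The next proposition, proved in Appendix C, supplies equilibria to which the theorem applies.

**Proposition 5.2.** *If some allocation is competitive for $b$, the market game has a $K\sqrt\eta$-equilibrium.*

## 6 The Welfare Theorems

From here on, limits are taken as $\epsilon,p,\delta\to0$.

**Theorem 6.1** (First welfare theorem). *Let $b$ be a non-increasing liquidity schedule, for instance a constant.*

1. *Exactly one allocation $(P,C)$ is competitive for $b$. Along every sequence of $\delta$-equilibria, $v\to1/P$ uniformly and $\Gamma\to C$.*
2. *This allocation is Pareto optimal. Moreover, if any sequence of protocols has $\limsup v(s)\le1/P(s)$ for all $s$ and $\limsup\Gamma\le C$, then $v(s)\to1/P(s)$ for all $s$ and $\Gamma\to C$.*

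*Proof.* Map $(P,C)$ to the set of maximizers of $\int(b/2P)\,dP'-C'$ over $\mathcal F$. The objective is affine in $(P',C')$. It is jointly continuous, by (2) and the uniform bound on the variation of $P'$. So the map has nonempty convex values and a closed graph. The Kakutani–Fan–Glicksberg theorem gives a fixed point, which is competitive because $b/2P$ is non-increasing.

Theorem 5.1 gives convergence. Two competitive allocations would both be limits of the equilibria of Proposition 5.2, so there is only one.

For Part 2, let $(P',C')\in\mathcal F$ have $P'\ge P$ and $C'\le C$. By (1) and (2),

$$0\le\int(P'-P)\,d\mu\le C'-C\le0 .$$

Thus $C'=C$, and $P'=P$ on the support of $\mu$, which contains $2T$.

Suppose $P'(s)>P(s)$, and let $s_1$ be the first later time at which they agree. Then $\mu$ vanishes on $(s,s_1)$, so $g$ is constant there. Hence $P=b/2g$ is non-increasing there, and therefore constant. This gives $P'(s)\le P'(s_1)=P(s_1)=P(s)$, a contradiction.

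For a sequence of protocols as in the statement, Proposition 3.1 shows that every limit point of $(\bar P,\bar C)$ has $P'\ge P$ and $C'\le C$. So $(\bar P,\bar C)\to(P,C)$, and Proposition 3.1 gives the claim. $\square$

A society may prefer a different efficient allocation. Let its loss be

$$\int\Phi(v(s))\,w(ds)+\Gamma. \tag{7}$$

Here $\Phi$ is continuously differentiable with $\Phi'>0$, and $w$ is a finite measure with an atom at $2T$. For example, $\Phi(v)=v$ gives a weighted sum of mean squared errors.

**Theorem 6.2** (Second welfare theorem).

1. *For every loss (7) there is a liquidity schedule under which the loss of every $\delta$-equilibrium exceeds the infimum over all protocols by $O(\zeta^{1/3})$. The constant may depend on $\Phi$ and $w$.*
2. *Every Pareto optimal allocation is a uniform limit of allocations that are competitive for suitable schedules.*

*All these schedules admit $O(\sqrt\eta)$-equilibria.*

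*Proof.* Let $(P,C)$ minimize $\int\Phi(1/P)\,dw+C$ over the compact set $\mathcal F$. By Proposition 3.1, no protocol beats this minimum by more than $O(\eta)$.

Put $d\mu=\Phi'(1/P)P^{-2}dw$ and $g(s)=\mu([s,2T])$. As $\mathcal F$ is convex, the first-order condition is

$$\int(P'-P)\,d\mu\le C'-C\qquad\text{for all }(P',C')\in\mathcal F .$$

By (2), $(P,C)$ is competitive for $b=2gP$. Theorem 5.1 proves Part 1.

For Part 2, let $(P,C)$ be Pareto optimal, and let $w$ be Lebesgue measure plus a unit atom at $2T$. Let $(P_m,C_m)$ minimize

$$\int e^{-m(P'-P)}dw+e^{m(C'-C)}$$

over $\mathcal F$. The same first-order argument, with $d\mu=e^{-m(C_m-C)}e^{-m(P_m-P)}dw$, shows that it is competitive for some schedule. The minimum is at most $2T+2$, the value at $(P,C)$. Hence every limit point as $m\to\infty$ has $P'\ge P$ and $C'\le C$, and so equals $(P,C)$.

The last sentence of the theorem is Proposition 5.2. $\square$

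## 7 Many Experts on a Random Walk

We now specialize to the model of Azar, Ban and Mansour, and label rounds by the number of periods left, $t=T,\dots,1$. The prior variance is $T$, and $U=1/t$ in round $t$. There are no costs.

In round $t$ an expert sees $\sqrt\Lambda\,\theta+S_t$, where $S_t$ is his own random walk with $N(0,1)$ steps. Combined with the public signal, this is exactly their expert of quality $q$, where $np\cdot q/(1-q)=\Lambda$. At $\theta=0$ we have $M_t=\sqrt\Lambda\,S_t/t$.

Let $\Psi(T)=\sup_\tau\mathbb E[S_\tau^2/\tau]$, over stopping rules that see $S_T,S_{T-1},\dots$ in that order. They prove (Section 5 and Appendix A of their paper) that

$$\Psi(T)\sim\mathbb E\max_{t\le T}S_t^2/t\sim2\log\log T. \tag{8}$$

Write $P_t$ for the precision at the end of round $t$. Put $N=\sum_{t\le T}1/t$ and $\kappa=1+\Lambda\Psi(T)/N$. The large-market limit is taken first, for each $T$.

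**Theorem 7.1.**

1. *For every $T$, the maximum of $\sum_tP_t$ over feasible allocations is $N+\Lambda\Psi(T)$. It is attained when everyone uses the lone expert's optimal rule. If timing ignores private signals, the sum is at most $N+\Lambda$.*
2. *Let $b\equiv1$, let $T\to\infty$, and suppose $\log(1+\Lambda)=o(\log T)$. The competitive allocation satisfies*
$$\sum_{t\le T}\frac1{tN}\Big|\frac{tP_t}{\kappa}-1\Big|\to0 .$$
*In particular, it attains the maximum in Part 1 up to a factor $1-o(1)$.*
3. *Suppose also that $\Lambda\Psi(T)/N$ is bounded away from zero. If $\tau$ is the equilibrium prediction time of a random expert, then $\log\tau/\log T$ converges in law to the uniform distribution on $[0,1]$.*

The proof is in Appendix D. Part 1 bounds the average precision from above. An expert can wait for a large signal at a time of low precision, and this bounds the average variance from above. The two bounds are compatible only if $tP_t$ is nearly constant.

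## 8 Discussion

### 8.1 Conclusions

In a large open market, LMSR offers every expert the same time-dependent price for Fisher information. It therefore allocates research and predictions efficiently, and the liquidity schedule selects among efficient allocations. The value $\Psi(T)$, introduced as a private reward for waiting, is also the social return to waiting.

### 8.2 Why the market must be open

The first welfare theorem fails when the experts are known. Take $p=1$, one round, and $U\equiv b\equiv1$. Let signals be $\pm1$ with probabilities proportional to $e^{\pm\theta}$. Let $c=1/8$ for speaking and $c=0$ otherwise.

The full-information posterior has Fisher information at most $2$, so the market's variance is always at least $1/2$. In a single round there is no earlier silence by the speaker to interpret, and estimate (9) below holds with error $O(\epsilon^3)$. Speaking is thus worth at least about $\epsilon^2/4$. In equilibrium almost everyone speaks, and the total cost tends to $1/8$.

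A planner can instead ask only those with positive signals to speak. This reveals every signal, at a cost tending to $1/16$.

### 8.3 Future Work

Our theorems assume small experts, a Gaussian prior, conditional independence and one prediction per expert. It would be interesting to measure the inefficiency that arises with binary outcomes or correlated errors. Repeated predictions raise the difficulty of Section 8.2, since an expert who has spoken is known. Finally, our results cover all exact equilibria, but we have proved existence only of approximate ones.

## A Proof of Proposition 3.1

By the coupling and Lemma 2.1, agent $i$'s expected cost is $p\epsilon^2(\mathbb Ec(\sigma_i)+O(\epsilon))$, where $\sigma_i$ is his induced plan. Summing gives the claim about $\Gamma$.

For the rest it suffices to treat times $s$ not interior to a slot. Inside a slot $v$ is constant, $Q$ is monotone, and $\bar P$ changes by at most $L/n$. Stam's inequalities and Jensen's inequality give

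$$1/v(s)\le Q(s)\le\mathbb E\big[(\log f_s)'(X)^2\big].$$

Let $R_0=Z_s-U(s)X$, so that $\mathbb ER_0^2=U(s)$. Let $R_i=\ell'(\epsilon X)$, evaluated on agent $i$'s record from his completed slots, with $R_i=0$ for a non-expert. Given all public and private data, the logarithmic derivative of the posterior at $X$ is $R_0+\epsilon\sum_iR_i$. The density $f_s$ is the conditional average of these posteriors, so Fubini's theorem gives

$$(\log f_s)'(X)=R_0+\epsilon\sum_i\bar R_i,\qquad\bar R_i=\mathbb E[R_i\mid X,H_s].$$

Each new signal adds to one of $R_0,\dots,R_n$ a term with mean zero given $X$ and all earlier data. Hence these variables are pairwise orthogonal.

The agents' private data are also independent given $(X,H_s)$. This follows by induction on slots, since each action or signal depends only on $X$, the public history and one agent's data. Therefore $\mathbb E\bar R_i\bar R_{i'}=\mathbb ER_iR_{i'}=0$ for $i\ne i'$, and $\mathbb ER_0\bar R_i=\mathbb ER_0R_i=0$. It follows that

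$$Q(s)\le U(s)+\epsilon^2\sum_i\mathbb E\bar R_i^2 .$$

Let $A$ be the public event that $i$ has spoken by time $s$. Jensen's inequality, the coupling and Lemma 2.1 give

$$\mathbb E[\bar R_i^2\mathbf 1_A]\le\mathbb E[R_i^2\mathbf 1_A]=p\Big(\sum_k\mathbb Ej_k(\sigma_i)+O(\epsilon)\Big),$$

where the sum is over his completed slots.

On $A^c$, the probability that he is an expert, given $(X,H_s)$, is at most $p$. So Cauchy–Schwarz gives $\bar R_i^2\le p\,\mathbb E[R_i^2\mid X,H_s]$ there, and $\mathbb E[\bar R_i^2\mathbf 1_{A^c}]\le p^2L$.

Summing over $i$ and using $p\epsilon^2=1/n$ gives $Q(s)\le\bar P(s)+O(\epsilon)+pL$. $\square$

## B Proof of Proposition 4.1

Fix a round $k$. Let $\nu$ be the density of $X$ given $H^{-i}$ at the start of agent $i$'s slot. The market's prediction there is $f\propto\nu r$, where

$$r(x)=1-p\Pr\nolimits_{\epsilon x}[\tau<k]$$

is computed from the plan induced by his original strategy. We have $\frac12\le r\le1$, so $f\le2\nu$. Lemma 2.1 gives $|r'|\le p\epsilon\sqrt L$.

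His own posterior is proportional to $\nu(x)e^{\ell_k(\epsilon x)}$. It is therefore proportional to $fe^\xi$, where

$$\xi(x)=\epsilon M_kx+\rho(x),\qquad|\rho(x)|\le K(\epsilon^2x^2+p\epsilon|x|).$$

Announcing this posterior is optimal, and its expected score is its divergence $D_k$ from $f$. With $G(\lambda)=\log\mathbb E_fe^{\lambda\xi}$,

$$D_k=G'(1)-G(1)=\int_0^1\lambda G''(\lambda)\,d\lambda .$$

Here $G''(0)=\operatorname{Var}_f\xi$, and $G'''(\lambda)$ is the third central moment of $\xi$ under the tilted density. For $\lambda\in[0,1]$, Jensen's and Hölder's inequalities give

$$|G'''(\lambda)|\le8\,\mathbb E_f[|\xi|^3e^{|\xi|}]\,\mathbb E_fe^{|\xi|}\le8\,\mathbb E_f[|\xi|^3e^{2|\xi|}].$$

Now $|\xi|\le K\epsilon(1+M_k^2+x^2)$. The variable $M_k$ has sub-Gaussian tails by Lemma 2.1. Also $f\le2\nu$, and $\nu$ averages to the Gaussian prior. By Cauchy–Schwarz, the last bound has expectation $O(\epsilon^3)$.

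The same moment bounds give $\mathbb E|\operatorname{Var}_f\xi-\epsilon^2M_k^2V_{k,i}|\le K\epsilon^2\eta$. Thus

$$\mathbb E\big|D_k-\tfrac12\epsilon^2M_k^2V_{k,i}\big|\le K\epsilon^2\eta, \tag{9}$$

where the expectation is conditional on his being an expert.

By the coupling and Lemma 2.1,

$$\mathbb E[M_k^2\mathbf 1\{\tau=k\}\mid X,H^{-i}]=j_k(\sigma)+O(\epsilon|X|(1+X^2)),$$

and similarly for the cost. Moreover $\mathbb EV_{k,i}^2\le2\mathbb EX^4$. Substituting in his payoff $p\,\mathbb E[\sum_kb_{k,i}D_k\mathbf 1\{\tau=k\}-\epsilon^2c]$ proves the proposition. $\square$

## C Proof of Proposition 5.2

Let $(P,C)$ be competitive, and put $J=P-U$. Let every agent use the plan chosen for him at the start of the proof of Theorem 5.1, and announce his posterior. Then $|\bar P-P|\le K\eta$.

An announcement reveals the speaker's likelihood function, and hence $M_\tau$. Fix a slot boundary $s$. Let $Y_i$ be agent $i$'s $M_\tau$ if he has spoken by $s$, and zero otherwise. Let $Y$ be $\epsilon\sum_iY_i$ minus its expectation at $X=0$.

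Given $X$, the $Y_i$ are independent of each other and of $B$. Lemma 2.1 gives

$$\mathbb E[Y\mid X]=J(s)X+O(\epsilon(1+X^4)),\qquad\operatorname{Var}(Y\mid X)\le J(s)+O(\epsilon(1+X^4)).$$

The public estimator $(Z_s+Y)/P(s)$ has error

$$\frac{B_{U(s)-U(0)}+(Y-J(s)X)-U(0)X}{P(s)},$$

so $v(s)\le1/P(s)+K\eta$.

Let $V=\operatorname{Var}(X\mid H_s)$. The maximum-entropy bound gives $\mathbb E\log V\ge-\log Q$. With Proposition 3.1,

$$\mathbb E\varphi(PV)\le Pv-1+\log(Q/P)\le K\eta .$$

Since $|x-1|\le K(\varphi(x)+\sqrt{\varphi(x)})$, we get $\mathbb E|PV-1|\le K\sqrt\eta$. The same holds along $H^{-i}$, whose law is that of the actual history conditioned on an event of probability at least $1/2$.

In Proposition 4.1 we may therefore replace $\frac12b_{k,i}V_{k,i}$ by the average of $g$ over the slot. The error is $O(\sqrt\eta/n)$ per agent, uniformly over his strategies. The profile's payoffs then sum to $\int g\,dJ-C+O(\sqrt\eta)$.

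Any choice of one deviation per agent defines a feasible allocation, through the expected vectors of the induced plans. By (1), the payoffs from those deviations sum to at most $\int g\,dJ-C+K\sqrt\eta$. $\square$

## D Proof of Theorem 7.1

*Part 1.* For an allocation made of plans, let $\tau$ be the stopping rule at a random position, with never speaking counted as a contribution of zero. Then $P_t=1/t+\Lambda\mathbb E[S_\tau^2\tau^{-2}\mathbf 1\{\tau\ge t\}]$. For every integer $t_0\le T$,

$$\sum_{t\le t_0}P_t=\sum_{t\le t_0}\frac1t+\Lambda\,\mathbb E\Big[\frac{S_\tau^2}{\tau}\min\Big(1,\frac{t_0}\tau\Big)\Big]. \tag{10}$$

Take $t_0=T$ and pass to the closure. If $\tau$ is independent of the walk, then $\mathbb E[S_\tau^2/\tau]\le1$.

*Part 2.* Write $\Psi=\Psi(T)$. Give round $t$ the weight $1/(tN)$, and let a bar denote the weighted mean. Put $y_t=tP_t/\kappa$ and $z_t=\min(1/y_t,3)$. Part 1 gives $\bar y\le1$. Since $y_t+z_t\ge2$, we have $\bar z\ge1$.

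Fix $\alpha\in(0,1)$. The set $A=\{t:z_t\ge\bar z-\alpha\}$ has weight at least $\alpha/3$. Consider the rule that stops at the first $t\in A$ with $S_t^2/t\ge(1-\alpha)\Psi$.

This rule stops with probability $1-o(1)$. Indeed, the harmonic sum over $[N^l,N^{l+1})$ is at most $1+\log N$. So $A$ contains times $t_1<\dots<t_m$ with $t_l\ge Nt_{l-1}$ and $m$ of order $N/\log N$. The normalized increments $(S_{t_l}-S_{t_{l-1}})/\sqrt{t_l-t_{l-1}}$ are independent standard normals. Their largest square is $(2+o(1))\log N$ in probability, which is $(1+o(1))\Psi$ by (8). Each differs from $S_{t_l}/\sqrt{t_l}$ by a centered normal of variance at most $2/N$, so all the differences are $o(1)$ with high probability.

Let $P'$ be the path when everyone uses this rule. Since $P_1\le1+\Lambda$, inequality (1) gives

$$\int\frac{dP'}P\le\int\frac{dP}P=\log(TP_1)\le(1+o(1))N .$$

During round $t$ and the news before it, $1/P\ge1/P_t\ge tz_t/\kappa$. Hence

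$$\kappa\int\frac{dP'}P\ge\sum_{t<T}\frac{z_t}{t+1}+(1-o(1))(1-\alpha)(\bar z-\alpha)\Lambda\Psi .$$

The sum is at least $N\bar z-3$, and $N+\Lambda\Psi=\kappa N$. Therefore $(1-\alpha)(\bar z-\alpha)\le1+o(1)$. As $\alpha$ is arbitrary, $\bar z\to1$.

So the non-negative numbers $u_t=y_t+z_t-2$ have weighted mean $o(1)$. Since $|y_t-1|\le2(u_t+\sqrt{u_t})$, Part 2 follows.

*Part 3.* For fixed $T$, the paths $\bar P$ associated with equilibria converge to $P$, by the proof of Theorem 6.1. Each $\bar P$ comes from a randomized stopping rule $\tau$. By Lemma 2.1, its law is within $O(\epsilon)$ of that of a random expert's prediction time. We may thus apply (10) and Part 2 to $\bar P$.

Take $t_0=\lfloor T^a\rfloor$ with $0<a\le1$. Since $\kappa N=O(\Lambda\Psi)$,

$$\mathbb E\Big[\frac{S_\tau^2}{\tau\Psi}\min\Big(1,\frac{t_0}\tau\Big)\Big]\to a. \tag{11}$$

Let $W=\max_tS_t^2/(t\Psi)$. By (8), $\mathbb EW\to1$, and by the argument in Part 2, $W\ge1-o(1)$ with high probability. Hence $W\to1$ in $L^1$. Since $S_\tau^2/(\tau\Psi)\le W$, the case $a=1$ of (11) shows that $S_\tau^2/(\tau\Psi)\to1$ in $L^1$ as well.

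Thus the expert speaks with probability tending to one, and $\mathbb E\min(1,T^a/\tau)\to a$ for every $a\in(0,1]$. For $a<a'$,

$$\mathbf 1\{\tau\le T^a\}\le\min(1,T^a/\tau)\le\mathbf 1\{\tau\le T^{a'}\}+T^{a-a'} .$$

It follows that $\Pr[\tau\le T^a]\to a$. $\square$
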